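\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=33mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cp}{\,\square\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Metric Dimension of Arbitrary Products]{The Order of Magnitude of the Metric Dimension\\ of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{metric dimension} $\beta(G)$ of a graph $G$ is the least number of vertices whose distances tell all vertices of $G$ apart. A cartesian product has two simple lower bounds on its metric dimension, one from projecting onto the factors and one from counting. We prove that for every product $H$, of any number of arbitrary graphs, the larger bound is within a factor $O(\log\diam H)$ of the truth. For $n$ factors of diameter polynomial in $n$ it is within a constant factor, unless the two bounds agree up to a factor $n^{o(1)}$. With this exception, the $n$-th power of such a graph $G$ has metric dimension of order $\psi(G)+n\log|V(G)|/\log n$, where $\psi(G)$ is the least size of a doubly resolving set. For factors of bounded treewidth we prove a similar formula with no restriction on the diameter. In the exceptional range we find the largest possible loss, and we show that no formula in these parameters exists there, even for trees.
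\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vertex $s$ of a graph $G$ \emph{resolves} two vertices $u,v$ if $d(u,s)\ne d(v,s)$, where $d$ is the distance in $G$. A set $S\subseteq V(G)$ \emph{resolves} $G$ if it contains such a vertex for each pair $u\ne v$. The least size of such a set is the \emph{metric dimension} $\beta(G)$. Our subject is how the metric dimension of a cartesian product depends on its factors.

Graphs here are finite, simple and connected, with at least two vertices. The \emph{cartesian product} $H=G_1\cp\cdots\cp G_n$ has vertex set $V(G_1)\times\dots\times V(G_n)$, and two vertices are adjacent when they are adjacent in one coordinate and equal in the rest. Thus $d(x,y)=\sum_i d(x_i,y_i)$. We always assume $n\geq2$, and we write $G^n$ when every factor is $G$. Logarithms are to base two, and $[n]=\{1,\dots,n\}$. The constants in $O$, $\Omega$ and $\Theta$ are absolute, except for a dependence on any subscripts. In particular, they never depend on the graphs.

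Metric dimension goes back to Slater \cite{Slater} and to Harary and Melter \cite{HM}. Its general study for products is due to C\'aceres, Hernando, Mora, Pelayo, Puertas, Seara and Wood \cite{CHM}. They call $S\subseteq V(G)$ \emph{doubly resolving} if, for all $u\ne v$, the function $s\mapsto d(u,s)-d(v,s)$ is not constant on $S$, and they write $\psi(G)$ for the least size of such a set. They proved that $\beta(G\cp G)=\Theta(\psi(G))$. For more factors, iterating their upper bound gives
\begin{equation}\label{eq:old}
\tfrac12\psi(G)\leq\beta(G^n)\leq\beta(G)+(n-1)(\psi(G)-1),
\end{equation}
which leaves a gap of order $n$. More is known when $G$ is fixed or special. The work on coin weighing by Erd\H os and R\'enyi \cite{ER} and Lindstr\"om \cite{Lin} gives $\beta(K_2^n)\sim2n/\log n$. Jiang and Polyanskii \cite{JP} showed that $\beta(G^n)=\Theta_G(n/\log n)$ for each fixed $G$, and found the leading constant for many $G$. Powers of growing cliques have been studied as the game of Mastermind \cite{Chv,DDST,BCS}, and Geneson, Kaustav and Labelle \cite{GKL} treated powers of very long paths.

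The contribution of this paper is a single estimate that is uniform in the factors and in their number. It is expressed by the function
\[
F_n(a,b):=(a+b)\left(1+\frac{\log n}{\log(a/b+b/a)}\right)\qquad(a,b>0).
\]
Note that $F_n(a,b)\leq2(a+b)\log n$ always, and that $F_n(a,b)\leq(1+1/\epsilon)(a+b)$ when one of $a,b$ is at least $n^\epsilon$ times the other. Also, changing $a$ or $b$ by a bounded factor changes $F_n(a,b)$ by a bounded factor.

For the powers of a graph $G$ with $q$ vertices, our main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:intro}
\beta(G^n)=O\big(F_n(a,b)\big),\qquad\text{where }\ a=\psi(G),\quad b=\frac{n\log q}{\log n}.
\end{equation}
If the diameter of $G$ is polynomial in $n$, then $a+b$ is a lower bound up to a constant factor. So $\beta(G^n)$ has order $a+b$ outside the \emph{critical range} $a/b=n^{\pm o(1)}$. Theorem~\ref{thm:tw} says the same for graphs of bounded treewidth and any diameter, with $b$ replaced by $\min\{b,n\}$. Both theorems allow distinct factors. For example, let $T$ be a tree with $\ell$ leaves. The upper bound in \eqref{eq:old} has order $n\ell$, whereas $\beta(T^n)=\Theta_\epsilon(\ell)$ all the way from $n=2$ to $n=\ell^{1-\epsilon}$.

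The lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:tests} turns the upper bound into a weighing problem for matrices and solves it, and Section~\ref{sec:main} deduces the main theorem. Sections~\ref{sec:hamming}, \ref{sec:tw} and \ref{sec:trees} concern Hamming graphs, graphs of bounded treewidth, and trees. They also show that the critical range is a real exception: the bound \eqref{eq:intro} is attained in it, but two trees with the same order, diameter and value of $\psi$ can have powers whose metric dimensions differ by an unbounded factor. We do not determine leading constants. When the factors have both superpolynomial diameter and large treewidth, our bounds may differ by a factor of order $\log\diam H$.

\section{Projections and Counting}\label{sec:lower}

Throughout, $H=G_1\cp\cdots\cp G_n$ and $q_i=|V(G_i)|$. A \emph{box} is a set $S_1\times\dots\times S_n$ with $S_i\subseteq V(G_i)$, and its \emph{side} is $\max_i|S_i|$. Let $\pi=\pi(G_1,\dots,G_n)$ be the least side of a box that resolves $H$. The next lemma adapts arguments of \cite{CHM} to $n$ factors.

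\begin{lem}\label{lem:box}
We have $\pi\leq\beta(H)$ and $\pi\leq\max\{\beta(G_1),\psi(G_2),\dots,\psi(G_n)\}$. If $H=G^n$, then $\frac12\psi(G)\leq\pi\leq\psi(G)$.
\end{lem}

\begin{proof}
A resolving set lies in the box formed by its projections, so $\pi\leq\beta(H)$.

Let $S_1$ resolve $G_1$, and let $S_i$ doubly resolve $G_i$ for $i\geq2$. Take distinct $x,y\in V(H)$. If $x_i\ne y_i$ for some $i\geq2$, then $d(x,s)-d(y,s)$ takes two different values as $s_i$ runs through $S_i$ with the other coordinates of $s$ fixed. One of these values is nonzero. Otherwise $x$ and $y$ differ only in the first coordinate, and a suitable choice of $s_1\in S_1$ resolves them. This proves the second bound.

Now let $H=G^n$. Since $\beta(G)\leq\psi(G)$, we have $\pi\leq\psi(G)$. Consider any resolving box, and distinct $u,v\in V(G)$. Some vertex $s$ of the box resolves $(u,v,u,\dots,u)$ and $(v,u,u,\dots,u)$, which means that $d(u,s_1)-d(v,s_1)\ne d(u,s_2)-d(v,s_2)$. So $S_1\cup S_2$ doubly resolves $G$, and $\psi(G)\leq2\pi$.
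\end{proof}

\begin{lem}\label{lem:count}
We have
\[
\beta(H)\geq\frac{\log|V(H)|}{\log(1+\diam H)}\qquad\text{and}\qquad
\beta(H)\geq\frac12\sum_{i=1}^n\min\Big\{1,\frac{\log q_i}{\log n}\Big\}.
\]
\end{lem}

\begin{proof}
Suppose that all distances within $U\subseteq V(H)$ are at most $D$. Each function $d(\cdot,s)$ takes at most $D+1$ values on $U$, so $|U|\leq(D+1)^{\beta(H)}$. The first bound is the case $U=V(H)$. For the second, take $U=U_1\times\dots\times U_n$, where $U_i$ induces a connected subgraph of $G_i$ with $\min\{q_i,n\}$ vertices. We may then take $D=n(n-1)\leq n^2-1$.
\end{proof}

\section{Weighing a Matrix}\label{sec:tests}

Fix a positive integer $a$, and consider real $n\times a$ matrices. A \emph{test} is a set $T\subseteq[n]\times[a]$ with at most one cell in each row. For a matrix $z$, put $T(z):=\sum_{(i,j)\in T}z_{ij}$. The test $T$ \emph{detects} $z$ if $T(z)\ne0$, and a family of tests detects $z$ if one of its members does.

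Suppose that the box $S_1\times\dots\times S_n$ resolves $H$ and has side at most $a$. List $S_i$ as $s_{i1},\dots,s_{ia}$, with repetitions if necessary. For $x\in V(H)$, let $A(x)$ be the matrix with entries
\[
A(x)_{ij}:=d(x_i,s_{ij})-d(x_i,s_{i1}),
\]
and let $Z:=\{A(x)-A(y):x,y\in V(H)\}$.

\begin{lem}\label{lem:reduce}
If a family of $m$ tests detects every nonzero matrix in $Z$, then $\beta(H)\leq m+1$.
\end{lem}

\begin{proof}
For a test $T$, define $s^T\in V(H)$ as follows. Its $i$-th coordinate is $s_{ij}$ if $(i,j)\in T$, and is $s_{i1}$ if $T$ misses row $i$. Then
\begin{equation}\label{eq:test}
d(x,s^T)=d(x,s^\emptyset)+T(A(x)).
\end{equation}
Let $x\ne y$ be vertices that $s^\emptyset$ does not resolve. The box resolves them, and each vertex of the box has the form $s^T$. Hence $A(x)\ne A(y)$ by \eqref{eq:test}. Some test $T$ in the family detects $A(x)-A(y)$, and then $s^T$ resolves $x$ and $y$.
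\end{proof}

Fix a real number $K>0$. A matrix is \emph{sparse} if it has at most $K$ nonzero entries, and is \emph{dense} otherwise. The two kinds are detected by different families. Neither argument depends on the size of the entries, which is why the factors can be arbitrary.

For sparse matrices we count supports, and look for a test that meets the support exactly once. This is the idea behind the selective families of Koml\'os and Greenberg \cite{KG}, here subject to the limit of one cell per row.

\begin{lem}\label{lem:sparse}
For every integer $M\geq\max\{2a,16K\}$, some family of at most
\[
M\left(3+\frac{2\log(24n)}{\log(M/(8K))}\right)
\]
tests detects every nonzero sparse matrix.
\end{lem}

\begin{proof}
In one \emph{round}, give the cells of each row distinct colours from $[M]$, uniformly at random and independently for different rows. The $M$ colour classes are tests. Let $X$ be a set of $j$ cells, where $1\leq j\leq K$. The round \emph{fails} for $X$ if no colour occurs exactly once in $X$. If it does not fail, then one of its tests detects every matrix with support $X$.

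Reveal the colours in $X$ one at a time. Given the past, each is uniform on a set of at least $M-a\geq M/2$ colours. So it repeats an earlier colour with probability at most $2j/M$. Failure needs at least $j/2$ repeats, and therefore has probability at most $2^j(2j/M)^{j/2}=(8j/M)^{j/2}$.

Take $r:=\lceil2+2\log(24n)/\log(M/(8K))\rceil$ independent rounds, so that $(8K/M)^{r/2-1}\leq1/(24n)$. The expected number of $j$-sets for which all rounds fail is at most
\[
\binom{na}{j}\Big(\frac{8j}{M}\Big)^{jr/2}
\leq\Big(\frac{ena}{j}\cdot\frac{8j}{M}\cdot\frac1{24n}\Big)^j
\leq\Big(\frac e6\Big)^j<2^{-j}.
\]
The sum over $j$ is less than $1$, so some outcome works for all $X$.
\end{proof}

For dense matrices we use independent random tests, in the tradition of \cite{ER,Chv}. Choose one cell uniformly from each row, and keep it with probability $\frac12$, with all choices independent. Call the result a \emph{random test}. We need the Littlewood--Offord inequality of Erd\H os \cite{Erdos}: given $W$ nonzero real numbers, at most $\binom{W}{\lfloor W/2\rfloor}$ of their $2^W$ subset sums take any one value.

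\begin{lem}\label{lem:LO}
A random test fails to detect a given dense matrix with probability at most
\[
p:=\Big(1+\frac{K}{2a}\Big)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $W$ count the nonzero entries among the $n$ chosen cells. It is a sum of independent indicators, with mean at least $\lambda:=K/a$. Given the chosen cells, the failure probability is at most $\binom{W}{\lfloor W/2\rfloor}2^{-W}\leq(W+1)^{-1/2}$. Moreover,
\[
\mathbb E\,\frac1{W+1}=\int_0^1\mathbb E\,t^W\,dt\leq\int_0^1e^{-\lambda(1-t)}\,dt=\frac{1-e^{-\lambda}}{\lambda}\leq\frac1{1+\lambda/2},
\]
where the last step is equivalent to $\tanh(\lambda/2)\leq\lambda/2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

A \emph{flat} is an affine subspace. The next lemma is needed only for single points in the proof of the main theorem. Flats of higher dimension will let us handle factors of any size in Section~\ref{sec:tw}.

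\begin{lem}\label{lem:dense}
Given $Q$ flats of dimension at most $k$ in $\R^{n\times a}$, some family of at most
\[
1+k+\frac{4(k+\log Q)}{\log(1+K/(2a))}
\]
tests detects every dense matrix in their union.
\end{lem}

\begin{proof}
We choose tests one by one, and maintain a list of flats, starting with the given ones. Choosing $T$ replaces each listed flat $U$ by $\{z\in U:T(z)=0\}$. A flat with no dense matrix is discarded at once. Every dense matrix in the original union that is still undetected then lies in a listed flat.

Give a listed flat $U$ the weight $\gamma^{\dim U}$, where $\gamma:=1+p^{-1/2}$. Fix a dense $z\in U$. If $T$ detects $z$, then $U$ is discarded or its dimension drops. By Lemma~\ref{lem:LO}, a random test therefore multiplies the weight of $U$, in expectation, by at most
\[
p+\frac{1-p}{\gamma}=\sqrt p.
\]
So at each step some test multiplies the total weight by at most $\sqrt p$. The initial weight is at most $Q\gamma^k\leq Q2^kp^{-k/2}$. After $m$ steps the weight is at most
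\[
Q\,2^k\Big(1+\frac K{2a}\Big)^{-(m-k)/4}.
\]
This is less than $1$ once $m>k+4(k+\log Q)/\log(1+K/(2a))$. Each listed flat has weight at least $1$, so the list is then empty.
\end{proof}

\section{Arbitrary Graphs}\label{sec:main}

For $S\subseteq V(G)$, the \emph{distance vectors} of $(G,S)$ are the points $(d(v,s))_{s\in S}$ of $\R^S$, for $v\in V(G)$.

\begin{thm}\label{thm:flats}
Let $S_1\times\dots\times S_n$ resolve $H$ and have side at most $a$, where $a$ is an integer. Suppose that the distance vectors of $(G_i,S_i)$ are covered by $Q_i$ flats of dimension at most $k_i$. Then $\beta(H)=O(F_n(a,b))$ for every positive
\[
b\geq\sum_{i=1}^n\Big(k_i+\frac{\log Q_i}{\log n}\Big).
\]
\end{thm}

\begin{proof}
The matrix $A(x)-A(y)$ is a linear function of the distance vectors of $x_1,\dots,x_n,y_1,\dots,y_n$. So $Z$ is covered by $Q=\prod_iQ_i^2$ flats of dimension at most $k=2\sum_ik_i$. Here $k\leq2b$ and $k+\log Q\leq2b\log n$. Put
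\[
K:=\sqrt{ab}\qquad\text{and}\qquad\rho:=\max\{a/b,b/a\}.
\]
Since $a/b+b/a\leq2\rho$, by Lemma~\ref{lem:reduce} it is enough to show that the families in Lemmas~\ref{lem:sparse} and \ref{lem:dense} each have
\begin{equation}\label{eq:goal}
O\left((a+b)\Big(1+\frac{\log n}{\log(2\rho)}\Big)\right)
\end{equation}
tests. We use the estimate $\log(2\rho)=O(\sqrt\rho)$.

\textbf{Case 1.} $a\geq b$: Here $K=a/\sqrt\rho$. Take $M=32a$, so that $M/(8K)=4\sqrt\rho$. Lemma~\ref{lem:sparse} then uses $O(a+a\log n/\log(2\rho))$ tests. Since $\log(1+K/(2a))\geq1/(2\sqrt\rho)$, the number of tests in Lemma~\ref{lem:dense} is
\[
O(1+b+\sqrt\rho\,b\log n)=O\Big(1+b+\frac{a\log n}{\sqrt\rho}\Big).
\]

\textbf{Case 2.} $a<b$: Here $K=a\sqrt\rho=b/\sqrt\rho$. With $M=\lceil16K\rceil$, Lemma~\ref{lem:sparse} uses $O(K\log n)=O(b\log n/\sqrt\rho)$ tests. Since $1+K/(2a)=1+\sqrt\rho/2\geq(4\rho)^{1/4}$, Lemma~\ref{lem:dense} uses $O(1+b+b\log n/\log(2\rho))$ tests.

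In both cases \eqref{eq:goal} holds.
\end{proof}

Our main result follows.

\begin{thm}\label{thm:main}
Let $H=G_1\cp\cdots\cp G_n$ be any product. Put $a:=\pi(G_1,\dots,G_n)$ and $b:=\log|V(H)|/\log n$. Then
\begin{equation}\label{eq:main}
\max\Big\{a,\frac{\log|V(H)|}{\log(1+\diam H)}\Big\}\leq\beta(H)=O\big(F_n(a,b)\big).
\end{equation}
In particular:
\begin{enumerate}
\item[\textup{(a)}] $\beta(H)$ is at most $O(\log\diam H)$ times the lower bound in \eqref{eq:main};
\item[\textup{(b)}] if $a\geq n^\epsilon b$ with $\epsilon>0$, then $\beta(H)=\Theta_\epsilon(a)$;
\item[\textup{(c)}] if $b\geq n^\epsilon a$ with $\epsilon>0$, and every factor has diameter at most $n^c$, then $\beta(H)=\Theta_{c,\epsilon}(b)$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bound comes from Lemmas~\ref{lem:box} and \ref{lem:count}. The upper bound is Theorem~\ref{thm:flats} with $k_i=0$ and $Q_i=q_i$. For (a), use $F_n(a,b)\leq2a\log n+2\log|V(H)|$ and $n\leq\diam H$. In (b) and (c) we have $F_n(a,b)\leq(1+1/\epsilon)(a+b)$. In (c) we also have $1+\diam H\leq n^{c+2}$, whence $\beta(H)\geq b/(c+2)$.
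\end{proof}

Together with Lemma~\ref{lem:box}, this proves \eqref{eq:intro}. Part (b) shows that the relation $\beta(G\cp G)=\Theta(\psi(G))$ of \cite{CHM} persists for much higher powers, whatever the diameter.

\begin{cor}
Let $0<\epsilon<1$. For every graph $G$ with $q$ vertices, and all $n$ with $2\leq n\leq(\psi(G)/\log q)^{1-\epsilon}$, we have $\beta(G^n)=\Theta_\epsilon(\psi(G))$.
\end{cor}

\begin{proof}
With $a$ and $b$ as in \eqref{eq:intro}, we have $a/b\geq n^{1/(1-\epsilon)-1}\geq n^\epsilon$.
\end{proof}

\section{Hamming Graphs and Sharpness}\label{sec:hamming}

The \emph{Hamming graph} $K_r^n$ encodes Mastermind with $n$ positions and $r$ colours. Its resolving sets are the lists of questions, all asked at once, whose black-peg answers identify the secret. Chv\'atal \cite{Chv} found the order of $\beta(K_r^n)$ for $r\leq n^{1-\epsilon}$, and Doerr, Doerr, Sp\"ohel and Thomas \cite{DDST} did so for $r\leq n$. For $r>n$, Berger, Chute and Stone \cite{BCS} gave the bound $O(r\log r)$ and asked for tighter estimates. We show that \eqref{eq:intro} is tight for all Hamming graphs, and for a wider family in which $\psi(G)$ and $\log q$ vary separately. The lower bound is the usual entropy argument, as in \cite{DDST}.

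\begin{lem}\label{lem:entropy}
Let $U\subseteq V(G)$, $r\geq1$ and $\delta>0$. Suppose that for each $s\in V(G)$, the restriction of $d(\cdot,s)$ to $U$ is a constant minus $\delta$ times the indicator of a set of size at most $|U|/r$. Then, with $\xi:=\max\{n/r,r/n\}$,
\[
\beta(G^n)\geq\frac{\max\{n,r\}\log|U|}{3\log(2\xi)}.
\]
\end{lem}

\begin{proof}
Let $X$ be uniform on $U^n$. For each $s\in V(G^n)$, the distance $d(X,s)$ is a function of a nonnegative integer random variable with mean at most $\mu:=n/r$. The geometric distribution maximises entropy for a given mean, so $d(X,s)$ has entropy at most
\[
\log(1+\mu)+\mu\log(1+1/\mu)\leq3\min\{1,\mu\}\log(2\xi).
\]
The distances to a resolving set determine $X$, whose entropy is $n\log|U|$. The result follows from the subadditivity of entropy.
\end{proof}

Let $r\geq2$. Put $G_{1,r}:=K_r$, and call its vertices \emph{words}. For $t\geq2$, the graph $G_{t,r}$ consists of a clique of \emph{words} $v\in[r]^t$ and a clique of \emph{ports} $(j,c)\in[t]\times[r]$, with each word $v$ joined to the ports $(1,v_1),\dots,(t,v_t)$. These graphs have diameter at most two.

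\begin{thm}\label{thm:sharp}
Let $t\geq1$ and $r,n\geq2$, and let $G=G_{t,r}$ have $q$ vertices. Then $\psi(G)=\Theta(tr)$ and $\log q=\Theta(t\log r)$. With $a$ and $b$ as in \eqref{eq:intro},
\[
\beta(G^n)=\Theta\big(F_n(a,b)\big)=\Theta\left(\frac{t\,(n+r)\log r}{\log(n/r+r/n)}\right).
\]
\end{thm}

\begin{proof}
We have $r^t\leq q\leq2r^t$, and $\psi(K_r)=\max\{r-1,2\}$ by \cite{CHM}. We next show that $tr/2\leq\psi(G)\leq tr$ for $t\geq2$.

The ports form a doubly resolving set. For two words $u,v$ with $u_j\ne v_j$, use $(j,u_j)$ and $(j,v_j)$. For two ports, use the ports themselves. For a word $v$ and a port $y$, use $y$ and another port adjacent to $v$. Conversely, suppose that a resolving set omits two ports $(j,c)$ and $(j,c')$. There are $r^{t-1}$ disjoint pairs of words that differ only by having $c$ or $c'$ in position $j$, and the set must meet each pair. So every resolving set has size at least $\min\{t(r-1),r^{t-1}\}\geq tr/2$.

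Let $\xi:=\max\{n/r,r/n\}$. Lemma~\ref{lem:entropy}, with $U$ the set of words and $\delta=1$, gives $\beta(G^n)\geq L/3$, where
\[
L:=\frac{t\max\{n,r\}\log r}{\log(2\xi)}.
\]
By \eqref{eq:intro} it remains to show that $F_n(a,b)=O(L)$. The ratio $b/a$ has the order of $(n/\log n)/(r/\log r)$. Each of $\log n$ and $\log r$ is at most $1+\log\xi$ times the other. Thus $a/b+b/a$ is $\Omega(\xi/(1+\log\xi))$, and it is also at least $2$. Hence $\log(a/b+b/a)=\Omega(\log(2\xi))$. If $r\leq n$, then $a=O(b)$ and $2\xi\leq n$, so $F_n(a,b)=O(b\log n/\log(2\xi))=O(L)$. If $r\geq n$, then $b=O(a)$ and $1+\log n/\log(2\xi)=\log(2r)/\log(2\xi)$, so again $F_n(a,b)=O(L)$.
\end{proof}

\section{Treewidth, Grids and Tori}\label{sec:tw}

The diameter condition in Theorem~\ref{thm:main}(c) cannot simply be dropped, since a product of $n$ paths of any length has metric dimension at most $n$. For factors of bounded treewidth we show that the second bound in Lemma~\ref{lem:count} is the right substitute. Recall that a \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The graph has \emph{treewidth} at most $w$ if this can be done with bags of size at most $w+1$.

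\begin{lem}\label{lem:tw}
Let $G$ have treewidth at most $w$, and let $S\subseteq V(G)$ with $1\leq|S|\leq a$. The distance vectors of $(G,S)$ are covered by $4a^2(2a+1)^{(2w+2)^2}$ flats of dimension at most $2w+2$.
\end{lem}

\begin{proof}
Root a tree decomposition with bags of size at most $w+1$. For each $s\in S$, mark a node whose bag contains $s$. Then mark the lowest common ancestor of every two marked nodes. By the standard properties of this closure (see \cite{FLMS}), at most $2a$ nodes are marked, and each component of the unmarked forest is adjacent to at most two marked nodes.

Given $v\in V(G)$, choose a node whose bag contains $v$. If the node is marked, let $Y$ be its bag. Otherwise let $Y$ be the union of the bags of the marked nodes adjacent to its component. There are at most $4a^2$ possible sets $Y$, each of size at most $2w+2$. Every path from $v$ to $S$ meets $Y$, so
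\[
d(v,s)=\min_{y\in Y}\big(d(v,y)+d(y,s)\big)\qquad\text{for all }s\in S.
\]
Let $y(s)$ be the first minimiser in a fixed ordering of $V(G)$. For each pair $y,y'\in Y$, compare $d(v,y)-d(v,y')$ with the numbers $d(y',s)-d(y,s)$ for $s\in S$. These numbers do not depend on $v$, so there are at most $2a+1$ outcomes for the pair. Together the outcomes determine the map $s\mapsto y(s)$. Thus at most $(2a+1)^{(2w+2)^2}$ maps occur for each $Y$. When $Y$ and the map are fixed, the distance vector of $v$ lies in the flat
\[
\big\{\big(\tau_{y(s)}+d(y(s),s)\big)_{s\in S}:\tau\in\R^Y\big\}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:tw}
Let $G_1,\dots,G_n$ have treewidth at most $w$. Put
\[
a:=\pi(G_1,\dots,G_n)\qquad\text{and}\qquad b^*:=\sum_{i=1}^n\min\Big\{1,\frac{\log q_i}{\log n}\Big\}.
\]
Then $\max\{a,b^*/2\}\leq\beta(H)=O_w(F_n(a,b^*))$. In particular, $\beta(H)=\Theta_{w,\epsilon}(a+b^*)$ whenever $a\leq n^{1-\epsilon}$ or $a\geq n^{1+\epsilon}$, with $\epsilon>0$.
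\end{thm}

\begin{proof}
The lower bound comes from Lemmas~\ref{lem:box} and \ref{lem:count}. For the upper bound, apply Theorem~\ref{thm:flats} to a resolving box of side $a$. Cover the distance vectors by points if $q_i\leq n$, and use Lemma~\ref{lem:tw} if $q_i>n$. In the second case,
\[
k_i+\frac{\log Q_i}{\log n}=O_w(1+u),\qquad\text{where }u:=\frac{\log a}{\log n}.
\]
If $u\leq3$, we may take $b=C_wb^*$ for a constant $C_w\geq1$, and the bound follows. If $u>3$, then $1+u\leq2^{u-1}\leq2n^{u-2}$, so $n(1+u)\leq2a/n$. We may then take $b=C_wa/n$, which gives $\beta(H)=O_w(F_n(a,a/n))=O_w(a)$. The final statement follows from $n/\log n\leq b^*\leq n$.
\end{proof}

Paths and cycles have treewidth at most two, and they have $\psi\leq3$ by \cite{CHM}. So we obtain the order of the metric dimension of all grids, cylinders and tori.

\begin{cor}
If every $G_i$ is a path or a cycle, then
\[
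\beta(H)=\Theta\left(\sum_{i=1}^n\min\Big\{1,\frac{\log q_i}{\log n}\Big\}\right).
\]
\end{cor}

\section{Trees}\label{sec:trees}

A \emph{leaf} is a vertex with exactly one neighbour. If $c$ is a leaf with neighbour $c'$, then
\begin{equation}\label{eq:leaf}
d(c,s)-d(c',s)=\begin{cases}-1&\text{if }s=c,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
So every doubly resolving set contains all the leaves. In a tree the leaves suffice \cite{CHM}. This makes the parameter $a$ in Theorem~\ref{thm:tw} explicit for any product of trees.

\begin{lem}
Let $T_1,\dots,T_n$ be trees with $\ell_1\geq\dots\geq\ell_n$ leaves respectively. Then $\pi(T_1,\dots,T_n)=\max\{\beta(T_1),\ell_2\}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:box} gives the upper bound. In a resolving box, $S_1$ must resolve $T_1$. If $S_1$ misses a leaf $u$ and $S_2$ misses a leaf $v$, then by \eqref{eq:leaf} the box does not resolve $(u,v',x_3,\dots,x_n)$ and $(u',v,x_3,\dots,x_n)$. So its side is also at least $\ell_2$.
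\end{proof}

The bound $\beta(G\cp G)\geq\ell$ for a graph with $\ell\geq2$ leaves is proved in \cite{CHM}. The next lemma gains a further factor when $n$ approaches $\ell$. Its sampling step is borrowed from the lower bound of Katz and Trevisan \cite{KT} for locally decodable codes.

\begin{lem}\label{lem:leaves}
Every graph $G$ with $\ell\geq n$ leaves satisfies
\[
\beta(G^n)=\Omega\left(\frac{\ell\log\ell}{\log\big(\frac{2\ell}{n}\log\ell\big)}\right).
\]
\end{lem}

\begin{proof}
Let $S$ resolve $G^n$, and put $m:=|S|$ and $D:=2m/\ell$. By Lemma~\ref{lem:box} we have $D\geq1$. This proves the lemma for bounded $n$, so assume that $n$ is large.

For $i\in[n]$ and a leaf $c$, let $C_{i,c}:=\{s\in S:s_i=c\}$. For fixed $i$ these sets are disjoint, so at least $\ell/2$ of them have size at most $D$. Form $R\subseteq S$ by taking each element independently with probability $\ell^{-1/D}$. Let $I$ be the set of $i$ for which some leaf $c_i$ has $C_{i,c_i}\subseteq R$. Each $i$ is in $I$ with probability at least $1-(1-1/\ell)^{\ell/2}\geq1/3$.

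For $J\subseteq I$, define $x^J\in V(G^n)$ as follows. Its $i$-th coordinate is $c_i$ for $i\in J$, the neighbour of $c_i$ for $i\in I\setminus J$, and a fixed vertex for $i\notin I$. By \eqref{eq:leaf},
\[
d(x^J,s)=d(x^\emptyset,s)+|J|-2\,|\{i\in J:s\in C_{i,c_i}\}|\qquad(s\in S).
\]
The last term vanishes for $s\notin R$. Since $S$ resolves the vertices $x^J$, it follows that $2^{|I|}\leq(n+1)^{|R|+1}$. Taking logarithms and then expectations gives
\[
n/3\leq(m\ell^{-1/D}+1)\log(n+1).
\]
As $n$ is large, $\ell^{1/D}\leq4m(\log n)/n\leq D\cdot\frac{2\ell}n\log\ell$. So either $D\geq\log\ell$, or $(\log\ell)/D\leq2\log(\frac{2\ell}n\log\ell)$. In both cases $m=D\ell/2$ satisfies the claimed bound.
\end{proof}

\begin{thm}
Let $T$ be a tree with $q$ vertices and $\ell$ leaves, and let $\epsilon>0$. Then
\[
\beta(T^n)=\begin{cases}
\Theta_\epsilon\Big(n\min\Big\{1,\dfrac{\log q}{\log n}\Big\}\Big)&\text{if }\ell\leq n^{1-\epsilon},\\[3mm]
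\Theta\Big(\dfrac{\ell\log\ell}{\log(2\ell/n)}\Big)&\text{if }\ell\geq n\log n.
\end{cases}
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:tw} applies with $a=\ell$, and gives the first case. In the second case $b^*=n$, and $F_n(\ell,n)$ has the stated order. Moreover $\log\ell=\log n+\log(\ell/n)\leq2\ell/n$, so Lemma~\ref{lem:leaves} gives a matching lower bound.
\end{proof}

When $\ell$ is a little smaller than $n$, the shape of the tree matters. To prove this we use the lifted parity-check code of Guo, Kopparty and Sudan \cite{GKS}. The following lemma is theirs, and we include the short proof.

\begin{lem}[\cite{GKS}]\label{lem:code}
Fix $t\geq2$, and let $Q=2^k$ be sufficiently large. The functions $f:\F_Q^t\to\F_Q$ that sum to zero on every affine line form a space of dimension at least $Q^t/2$.
\end{lem}

\begin{proof}
The monomials $X_1^{e_1}\cdots X_t^{e_t}$ with $0\leq e_j<Q$ are linearly independent as functions. Write each $e_j$ with $k$ binary digits. Call a monomial \emph{good} if there are $t$ consecutive positions in which all the $e_j$ have digit zero. The proportion of other monomials is at most $(1-2^{-t^2})^{\lfloor k/t\rfloor}$, which is at most $\frac12$ for large $k$.

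Restrict a good monomial to a line with parameter $\lambda$. In characteristic two, the result is a linear combination of powers $\lambda^g$, where $g=g_1+\dots+g_t$ and each $g_j$ has digit one only where $e_j$ does. The sum of $\lambda^g$ over $\F_Q$ is zero unless $g$ is a positive multiple of $Q-1$. Suppose $g>0$. Rotate the digits of all the $g_j$ so that the common block of zeros is at the top. This multiplies $g$ by a power of two modulo $Q-1$, and the new sum lies between $1$ and $t(2^{k-t}-1)<Q-1$. So $Q-1$ does not divide $g$, and every good monomial sums to zero on every line.
\end{proof}

The \emph{comb} $B_\ell$, which is the main example in \cite{CHM}, is a path $v_1,\dots,v_\ell$ with a leaf $w_c$ attached to each $v_c$. The \emph{broom} $R_\ell$ is a path on $\ell+1$ vertices with $\ell-1$ leaves attached to one end. For $\ell\geq2$, both trees have $2\ell$ vertices, $\ell$ leaves and diameter $\ell+1$.

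\begin{thm}\label{thm:comb}
For every $t\geq2$ there are infinitely many pairs $(n,\ell)$, with $n^{1-1/t}\leq\ell\leq n$, such that
\[
\beta(B_\ell^n)\leq3n+1\qquad\text{and}\qquad\beta(R_\ell^n)\geq\tfrac13(t-1)n.
\]
\end{thm}

\begin{proof}
Take $Q\geq4$ as in Lemma~\ref{lem:code}. Put $n:=Q^t/2$ and $\ell:=(Q^t-1)/(Q-1)$, so that $Q^{t-1}\leq\ell-1<n$. For the broom, apply Lemma~\ref{lem:entropy} to the set $U$ of attached leaves, with $r=\ell-1$ and $\delta=2$. Here $2\xi\leq Q$ and $\log|U|\geq(t-1)\log Q$, which gives the lower bound.

Now consider the comb. Let $\mathcal C$ be the space in Lemma~\ref{lem:code}. Since $\dim\mathcal C\geq n$, there are points $P_1,\dots,P_n\in\F_Q^t$ at which the members of $\mathcal C$ take arbitrary prescribed values. Let $L_{i,1},\dots,L_{i,\ell}$ be the lines through $P_i$. We use the following $1+n+Q^t=3n+1$ vertices of $B_\ell^n$:
\begin{itemize}
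\item the vertex $o=(v_1,\dots,v_1)$;
\item for each $i\in[n]$, the vertex $o^i$ obtained from $o$ by changing coordinate $i$ to $v_\ell$;
\item for each $P\in\F_Q^t$, the vertex $s^P$ whose $i$-th coordinate is $w_c$ if $P\in L_{i,c}\setminus\{P_i\}$, and is $v_1$ if $P=P_i$.
\end{itemize}
Suppose that none of them resolves $x$ and $y$. If $x_i\in\{v_c,w_c\}$, then $d(x,o)-d(x,o^i)=2c-\ell-1$. So for each $i$ there is an index $c_i$ with $x_i,y_i\in\{v_{c_i},w_{c_i}\}$. Put
\[
\sigma_i:=d(x_i,v_1)-d(y_i,v_1)\in\{-1,0,1\}.
\]
The vertex $o$ gives $\sum_i\sigma_i=0$. By \eqref{eq:leaf}, the vertex $s^P$ then gives
\[
\sum_{i\,:\,P\in L_{i,c_i}\setminus\{P_i\}}\sigma_i=0.
\]
Read this equation in $\F_Q$, multiply it by $f(P)$ for some $f\in\mathcal C$, and sum over $P$. Since $f$ sums to zero on each line, we obtain $\sum_i\sigma_if(P_i)=0$. The values $f(P_i)$ are arbitrary, so every $\sigma_i$ is even. Hence every $\sigma_i$ is zero, and $x=y$.
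\end{proof}

Thus no function of $n$, $\psi(G)$, $|V(G)|$ and $\diam G$ gives $\beta(G^n)$ to within an absolute constant factor for all trees $G$ and all $n$.

\end{document}
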